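\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Pt}{\mathcal{P}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\red}{/\!\!/}
\DeclareMathOperator{\FP}{FPdim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Vect}{Vec}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Representations of Small Degree for Semisimple Hopf Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a complex semisimple Hopf algebra and let $n$ be arbitrary. It is shown that if a proportion $\alpha$ of the simple $H$-comodules have dimension at most $n$, then a proportion $c(\alpha,n)>0$ of them belong to a group-theoretical Hopf subalgebra. This Hopf subalgebra is a group algebra or contains a Hopf subalgebra of dimension between $2$ and $n$. If $H$ has at least $\varepsilon\dim H$ simple comodules, then it has a group-theoretical Hopf subalgebra of index bounded in terms of $\varepsilon$, and the question whether all such $H$ are weakly group-theoretical reduces to finitely many categories. In particular, the theorems of Isaacs--Passman, P.~M.~Neumann and Brauer--Fowler have analogues for semisimple Hopf algebras. Both main theorems hold for all complex fusion categories.
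\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Consider a semisimple Hopf algebra $H$ over $\CC$. The main problem in the classification of such algebras is to decide how far they can be built from finite groups. Not all of them are group-theoretical \cite{Ni}, and Etingof, Nikshych and Ostrik asked whether all of them are weakly group-theoretical \cite{ENO2}.

One way to find groups inside $H$ is to start from simple comodules of small degree. It was opened by Nichols and Richmond \cite{NR} in their work on Kaplansky's sixth conjecture: a simple comodule of degree $2$ forces a Hopf subalgebra of dimension $2$, $12$ or $60$. Burciu \cite{Bu} showed that when all degrees are odd, a simple comodule of degree $3$ forces a grouplike element of order $2$ or $3$ (see also \cite{KSZ}). Structure theorems are known when all degrees are at most $2$ \cite{BN}, when they are all $1$ or a fixed prime, under further hypotheses \cite{NP}, and when they are all at most $3$ \cite{DD}. These arguments depend on the particular degrees. For an arbitrary bound on the degrees, Krajczok and So{\l}tan proved that a compact quantum group is of Kac type \cite{KS}; this is automatic in finite dimension.

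For a finite group $G$ much more is known. If the irreducible degrees are bounded, then $G$ has an abelian subgroup of bounded index (Isaacs and Passman \cite{IP}). If $G$ has at least $\varepsilon|G|$ irreducible characters, the same holds modulo a normal subgroup of bounded order (Neumann \cite{Ne}). Only finitely many simple groups $G$ have at least $\varepsilon|G|$ involutions (Brauer and Fowler \cite{BF}).

The present paper treats all degrees at once. We assume only that a proportion $\alpha$ of the simple $H$-comodules have degree at most $n$; the others may be arbitrarily large. We prove that a proportion at least $c(\alpha,n)>0$ of the simple comodules belong to a group-theoretical Hopf subalgebra, whose comodule category is $\C(\Gamma,\omega,K,\psi)$ with $|K|\leq n$. Thus $H$ has a Hopf subalgebra of dimension between $2$ and $n$, or else a proportion $c(\alpha,n)$ of its simple comodules have degree one. It follows that, apart from the group algebras of prime order, only finitely many $H$ without nontrivial proper Hopf subalgebras have average degree below a given bound. This contains the Brauer--Fowler theorem.

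Suppose next that $H$ has at least $\varepsilon\dim H$ simple comodules, as happens with $\varepsilon=n^{-2}$ when all degrees are at most $n$. Then the group-theoretical Hopf subalgebra has bounded index. From this we deduce that, for each $\varepsilon$, the question of \cite{ENO2} for these Hopf algebras reduces to the same question for a finite list of categories. We do not decide the question for the categories on the list. The two main theorems hold for all complex fusion categories, with no braiding, unitarity or pivotal structure assumed.

Section \ref{S:Groth} collects the results we use about bimodules and Drinfeld centers. The main result, Theorem \ref{T:Main}, is proved in Section \ref{S:Main}. The reduction to a finite list is Theorem \ref{T:Dense} in Section \ref{S:Dense}.

Our terminology is that of \cite{EGNO}, and the base field is $\CC$. The rank $r(\C)$ of a semisimple category is the number of its simple objects, always counted up to isomorphism. The index of a fusion subcategory $\D\subseteq\C$ is $\FP\C/\FP\D$. The fusion subcategory generated by $X$ is written $\langle X\rangle$. A quantity is \emph{$t$-bounded} if it is bounded above by a function of $t$ alone.

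\section{Grothendieck groups, bimodules and centers}\label{S:Groth}

The finite dimensional comodules over a semisimple Hopf algebra $H$ form an integral fusion category $\mathcal{M}^H$ of dimension $\dim H$. Its simple objects correspond to the simple subcoalgebras of $H$, and its invertible objects to the group $G(H)$ of grouplike elements. Its fusion subcategories correspond to the Hopf subalgebras \cite[Theorem 6]{NR}.

An algebra $A$ in a fusion category $\C$ is \emph{connected} if $\dim\Hom(\one,A)=1$. We call $A$ \emph{admissible} if its bimodules form a fusion category under $\otimes_A$. Equivalently, $A$ is separable and is simple as a bimodule over itself.

\begin{thm}\label{T:alg}
Let $\C$ be a fusion category.
\begin{enumerate}
\item A connected algebra in $\C$ without nonzero nilpotent ideals is admissible.
\item An object $Y$ of $\C$ carries at most $2^{\dim\Hom(Y\otimes Y,Y)+\dim\Hom(\one,Y)}$ structures of separable algebra, up to isomorphism.
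\end{enumerate}
\end{thm}

In (1) the algebra is exact by the main theorem of \cite{CSZ}. So its module category is semisimple, and it is separable by \cite[Proposition 2.7]{DMNO}. Part (2), a form of Ocneanu rigidity, is \cite[Theorem 1.2]{AGP}.

For admissible $A$ and $B$ let $\C_{AB}$ be the category of $A$-$B$-bimodules in $\C$, so that $\C_{\one\one}=\C$. It is semisimple of finite rank. For $X\in\C_{AB}$ and $Y\in\C_{BC}$ we write $XY$ for $X\otimes_BY$. The two duals of $X$ are isomorphic objects of $\C_{BA}$, and both are denoted by $X^*$. The simple summands of an object are called its \emph{components}, and a component is \emph{nontrivial} if it is not a unit object. For $X,X'\in\C_{AB}$ define the multiplicity and the degree by
$$
m(X,X')=\dim\Hom_{\C_{AB}}(X,X'),\qquad d(X)=\frac{\FP X}{\sqrt{\FP A\,\FP B}},
$$
where $\FP$ is computed on the underlying objects in $\C$. The next facts are standard; see \cite[Chapter 7]{EGNO} and \cite[Section 8]{ENO1}.

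\begin{prop}\label{P:basic}
Whenever the products are defined, the following hold.
\begin{enumerate}
\item $m(XY,Z)=m(Y,X^*Z)=m(X,ZY^*)$.
\item $d$ is additive, $d(XY)=d(X)d(Y)$ and $d(X^*)=d(X)$.
\item A simple object has degree at least $1$, with equality exactly when it is invertible. So any $X$ has at most $d(X)$ components, counted with multiplicity.
\item $\C_{AA}$ is Morita equivalent to $\C$. It has the same dimension and the same Drinfeld center, and its Frobenius--Perron dimension function is $d$.
\item An admissible algebra $R$ in $\C_{AA}$ is an admissible algebra in $\C$, with $\FP R=d(R)\FP A$. A left $R$-module in $\C_{AB}$ is the same as an object of $\C_{RB}$, and passing to $\C_{RB}$ divides its degree by $\sqrt{d(R)}$. The same holds on the right.
\end{enumerate}
\end{prop}

Let $Y$ be simple and $g$ invertible. By (1), $m(g,Y^*Y)$ is $1$ if $Yg\cong Y$ and $0$ otherwise. Hence the invertible components of $Y^*Y$ form a group, the \emph{stabilizer} of $Y$, of order at most $d(Y)^2$.

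Let $\Vect_\Gamma^\omega$ be a pointed fusion category. Its connected separable algebras are the twisted group algebras $\CC_\psi[K]$ of subgroups $K\subseteq\Gamma$. The bimodules over $\CC_\psi[K]$ form the \emph{group-theoretical} category $\C(\Gamma,\omega,K,\psi)$, of dimension $|\Gamma|$. Those supported on $K$ form a fusion subcategory equivalent to $\Rep K$; see \cite{O1} and \cite[Section 9.7]{EGNO}. Each simple bimodule is a summand of some $\CC_\psi[K]\otimes g\otimes\CC_\psi[K]$, so it has degree at most $|K|$.

The rest of this section is needed only in Section \ref{S:Dense}. We write $\Z(\C)$ for the Drinfeld center and $\A'$ for the M\"uger centralizer of $\A$. If $\E\cong\Rep G$ is a Tannakian subcategory of a braided fusion category $\Z$, then $\Z\red\E$ denotes the de-equivariantization of $\E'$ by $\E$.

\begin{thm}\label{T:braided}
\leavevmode
\begin{enumerate}
\item (\cite[Proposition 4.1]{ENO2}.) The class of weakly group-theoretical fusion categories is closed under Morita equivalence, centers, tensor products, extensions, equivariantizations, subcategories and images of tensor functors.
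\item (\cite[Sections 3 and 4]{DGNO}.) Let $\Z$ be a nondegenerate braided fusion category with fusion subcategories $\A$ and $\B$. Then $\A''=\A$, the index of $\A'$ is $\FP\A$, and
$$\FP(\A\cap\B)\,\FP(\A\vee\B)=\FP\A\,\FP\B .$$
If $\A$ is nondegenerate then $\Z\cong\A\boxtimes\A'$. If $\E\subseteq\Z$ is Tannakian then $\Z\red\E$ is nondegenerate, and $\Z$ is an equivariantization of an extension of $\Z\red\E$.
\item (\cite{Na2}.) Let $\A$ be braided and weakly group-theoretical, and let $\E$ be a maximal Tannakian subcategory. Then $\A\red\E\cong\mathcal{I}\boxtimes\mathcal{Q}$, where $\mathcal{I}$ is $\Vect$ or an Ising category, and $\mathcal{Q}$ is pointed with no nontrivial Tannakian subcategory stable under all braided autoequivalences.
\end{enumerate}
\end{thm}

\begin{thm}\label{T:etale}
Let $\D$ be a fusion subcategory of $\C$.
\begin{enumerate}
\item (\cite[Theorem 4.10 and its proof]{DMNO}.) The canonical Lagrangian algebra of $\Z(\C)$ has a connected \'etale subalgebra $L_\D$ whose category of local modules is $\Z(\D)$. It is self-dual, and $\FP L_\D$ is the index of $\D$.
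\item (\cite[Theorem 4.1]{KO}.) If $\C$ is spherical, the eigenvalues of multiplication by $L_\D$ on the Grothendieck ring of $\Z(\C)$ are the numbers
$$\dim\bigl((Y\otimes L_\D)^0\bigr)/\dim Y,\qquad Y\in\Z(\C)\text{ simple}.$$
Here $M^0$ is the largest local submodule of $M$, and $\dim$ is the categorical dimension in $\Z(\C)$.
\end{enumerate}
\end{thm}

In (2) the numerator is the trace of the double braiding of $L_\D$ with $Y$. The hypothesis of \cite{KO} that $L_\D$ has trivial twist holds by \cite[Theorem 2.5]{O2}.

\section{The case of many small comodules}\label{S:Main}

This section is devoted to the following result.

\begin{thm}\label{T:Main}
For every $n\geq2$ there is a constant $T(n)$ with the following property. Let $\C$ be a fusion category of rank $r$ in which at least $\alpha r$ simple objects have dimension at most $n$, where $0<\alpha\leq1$. Put $c(\alpha,n)=(\alpha/T(n))^{n^3}$. Then:

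(i) $\C$ has a fusion subcategory of rank at least $c(\alpha,n)\,r$ which is equivalent to $\C(\Gamma,\omega,K,\psi)$, with $|K|\leq n$;

(ii) $\C$ is Morita equivalent to a fusion category whose pointed part is $\Vect_\Gamma^\omega$.
\end{thm}

The bound on $|K|$ is sharp for integers $n$, as the representations of the Frobenius groups $\mathbb{Z}_p\rtimes\mathbb{Z}_n$ show for large $p$.

In \cite{NR} and \cite{Bu} a simple object $V$ is studied through the components of $VV^*$. We use instead the subalgebras of $VV^*$, which are the counterpart of intermediate subfactors \cite{Bi}. Viewing $V$ as a module over such a subalgebra lowers its degree, as in Clifford theory. We show that a single subalgebra serves many $V$ at once.

Four lemmas are required. For simple $V\in\C_{AB}$, the object $VV^*$ is a connected algebra in $\C_{AA}$ acting on $V$ from the left. Likewise $V^*V$, formed with the other dual, is a connected algebra in $\C_{BB}$ acting on $V$ from the right.

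\begin{lem}\label{L:sub}
There is a constant $N(n)\geq1$ such that the following holds. Fix a nontrivial simple $W\in\C_{AA}$. Let $V\in\C_{AB}$ be simple with $d(V)\leq n$, and let $R$ be the subalgebra of $VV^*$ generated by a subobject isomorphic to $W$. Then $R$ is admissible and $d(R)\geq2$. As $V$ and the subobject vary, $R$ falls into at most $N(n)$ isomorphism classes of algebras in $\C_{AA}$. The corresponding statement holds for $V^*V$.
\end{lem}

\begin{proof}
Let $J$ be a nonzero subobject of $VV^*$. The action $JV\to V$ corresponds to the inclusion of $J$ under duality. It is therefore nonzero, and it is onto because $V$ is simple. So every power of $J$ in the algebra $VV^*$ acts nontrivially on $V$, and $J$ is not nilpotent. Since $R$ is connected, it is admissible by Theorem \ref{T:alg}(1). It contains the unit $1$ of $\C_{AA}$ and $W$, so $d(R)\geq2$.

The images in $VV^*$ of the tensor powers of $1\oplus W$ form an increasing chain with union $R$. Once two consecutive terms agree, the chain is constant. As $VV^*$ has length at most $n^2$, the object $R$ is a direct summand of $(1\oplus W)^{\lfloor n^2\rfloor}$. The latter object depends only on $W$ and has $n$-bounded degree. So there is an $n$-bounded number of possibilities for the object $R$. Finally $m(RR,R)\leq d(R)^3\leq n^6$, and Theorem \ref{T:alg}(2) bounds the number of separable algebra structures on each of them. The proof for $V^*V$ is the same.
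\end{proof}

\begin{lem}\label{L:rank}
If $\sigma\in\C_{\one A}$ is nonzero, then $r(\C_{AA})\leq d(\sigma)^4\,r(\C)$.
\end{lem}

\begin{proof}
Let $M\in\C_{AA}$ be simple and let $X\in\C$ be a component of $\sigma M\sigma^*$. Then $M$ is a component of $\sigma^*X\sigma$. The number of components of this object is at most
$$
m(\sigma^*X\sigma,\sigma^*X\sigma)=m(X,\sigma\sigma^*X\sigma\sigma^*)\leq \frac{d(\sigma\sigma^*X\sigma\sigma^*)}{d(X)}=d(\sigma)^4 .
$$
Now sum over $X$.
\end{proof}

The next lemma finds a component shared by many objects.

\begin{lem}\label{L:popular}
Let $\Sigma$ be a nonempty set of noninvertible simple objects of $\C_{AB}$ of degree at most $n$. Then one of the following holds:

(i) some nontrivial simple $W\in\C_{BB}$ is a component of $V^*V$ for at least $|\Sigma|/(2n^2)$ objects $V\in\Sigma$;

(ii) some nontrivial simple $W\in\C_{AA}$ is a component of $VV^*$ for at least $|\Sigma|^2/(2n^7r(\C_{AA}))$ objects $V\in\Sigma$.
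\end{lem}

\begin{proof}
Consider the products $UV^*\in\C_{AA}$ for $(U,V)\in\Sigma\times\Sigma$.

Suppose first that $UV^*$ fails to be simple for at least half of the pairs. Then some $U$ occurs in at least $|\Sigma|/2$ such pairs. For each of them
$$
m(U^*U,V^*V)=m(UV^*,UV^*)>1 ,
$$
so $V^*V$ contains a nontrivial component of $U^*U$. Since $U^*U$ has at most $n^2$ components, (i) holds.

Otherwise there is a simple $Y\in\C_{AA}$ such that $UV^*\cong Y$ for at least $|\Sigma|^2/(2r(\C_{AA}))$ pairs, and $d(Y)\leq n^2$. In such a pair $U$ is a component of $YV$, so each $V$ occurs in at most $n^3$ of them. Hence at least $|\Sigma|^2/(2n^3r(\C_{AA}))$ different objects $V$ occur. For each of these,
$$
Y^*Y\cong V(U^*U)V^*\supseteq VV^* ,
$$
and $VV^*$ has a nontrivial component because $V$ is not invertible. Since $Y^*Y$ has at most $n^4$ components, (ii) holds.
\end{proof}

These lemmas will produce a category $\C_{AA}$ with many invertible objects. The last lemma is used to return from $\C_{AA}$ to $\C$.

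\begin{lem}\label{L:descent}
Let $r=r(\C)$ and $\gamma>0$. Suppose that $\C_{AA}$ has at least $\gamma r$ invertible objects, and that $\sigma\in\C_{\one A}$ is simple with $d(\sigma)^2\leq n$. If $\sigma^*\sigma$ has a noninvertible component, then there are an admissible algebra $R$ and a simple $\tau\in\C_{\one R}$ such that $d(\tau)^2\leq d(\sigma)^2/2$ and $\C_{RR}$ has at least $\gamma^2r/(n^7N(n))$ invertible objects.
\end{lem}

\begin{proof}
Let $Y$ be a noninvertible component of $\sigma^*\sigma$, so that $d(Y)\leq n$. The object $\sigma Y$ contains $\sigma$ and has larger degree. It is therefore not simple, and
$$
m(\sigma^*\sigma,YY^*)=m(\sigma Y,\sigma Y)>1 .
$$
So $\sigma^*\sigma$ and $YY^*$ have a nontrivial common component $W$. Let $R$ be the subalgebra of $\sigma^*\sigma$ generated by a copy of $W$. By Lemma \ref{L:sub} it is admissible, and $2\leq d(R)\leq n$. Let $\tau$ be $\sigma$ with its right action of $R$. Then $\tau$ is simple and $d(\tau)^2=d(\sigma)^2/d(R)$.

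Let $\Gamma$ be the group of invertible objects of $\C_{AA}$. We show that a large subgroup of $\Gamma$ normalizes $R$. The objects $gY$, $g\in\Gamma$, are simple of degree at most $n$. So each orbit $gY\Gamma$ under right multiplication has at least $|\Gamma|/n^2$ elements. By Lemma \ref{L:rank} we have $r(\C_{AA})\leq n^2r$, so there are at most $n^4/\gamma$ such orbits. Hence
$$
\Gamma_1=\{g\in\Gamma:\ gY\in Y\Gamma\}
$$
is a subgroup of index at most $n^4/\gamma$.

For $g\in\Gamma_1$ we have $gYY^*g^{-1}\cong YY^*$. Thus $\Gamma_1$ permutes the components of $YY^*$ by conjugation, and a subgroup $\Gamma_2$ of index at most $n^2$ in $\Gamma_1$ fixes $W$. For $g\in\Gamma_2$, the algebra $gRg^{-1}$ is a subalgebra of $(\sigma g^{-1})^*(\sigma g^{-1})$ generated by a copy of $W$. By Lemma \ref{L:sub}, the subgroup
$$
\Gamma_3=\{g\in\Gamma_2:\ gRg^{-1}\cong R\text{ as algebras in }\C_{AA}\}
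$$
has index at most $N(n)$ in $\Gamma_2$. Altogether $|\Gamma_3|\geq\gamma^2r/(n^6N(n))$.

Let $g\in\Gamma_3$. The object $Rg$ is an $R$-$(g^{-1}Rg)$-bimodule. After a choice of isomorphism $g^{-1}Rg\cong R$ it becomes an object of $\C_{RR}$ of degree $1$, which is invertible. Its underlying object in $\C_{AA}$ contains $g$ and has at most $d(R)\leq n$ components. So at most $n$ elements of $\Gamma_3$ give the same invertible object of $\C_{RR}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Main}]
Put $t=8n^{11}N(n)$ and $T(n)=2t$.

\emph{Step 1.} Call $(A,B,\Sigma)$ a \emph{triple of size $\gamma$}, where $0<\gamma\leq1$, if $A$ and $B$ are admissible and $\Sigma$ is a set of at least $\gamma r$ objects of $\C_{AB}$ whose underlying objects in $\C$ are simple, pairwise nonisomorphic and of dimension at most $n$. By hypothesis there is a triple of size $\alpha$ with $A=B=\one$. In any triple the members $V$ of $\Sigma$ are simple bimodules with $1\leq d(V)\leq n$. The first of these inequalities gives
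\begin{equation}\label{E:AB}
\FP A\,\FP B\leq n^2 .
\end{equation}
Lemma \ref{L:rank}, applied to the regular module $A\in\C_{\one A}$, then gives $r(\C_{AA})\leq n^4r$.

Suppose that more than half of the members of $\Sigma$ are noninvertible, and apply Lemma \ref{L:popular} to these. We obtain a nontrivial $W$ and at least $\gamma^2r/(8n^{11})$ members $V$, such that $W$ lies in all the corresponding $VV^*$ or in all the corresponding $V^*V$.

In the first case, Lemma \ref{L:sub} shows that at least $\gamma^2r/t$ of these members are left modules over one and the same admissible algebra $R\in\C_{AA}$, with $d(R)\geq2$. Their underlying objects in $\C$ are unchanged. So they form a triple of size $\gamma^2/t$ with algebras $R$ and $B$. In the second case we enlarge $B$ in the same way.

Each such move at least doubles the left side of \eqref{E:AB}. So after $k$ moves, with $2^k\leq n^2$, we reach a triple in which at least half of $\Sigma$ is invertible. A move squares $\gamma/t$, so this triple has size $t(\alpha/t)^{2^k}$. Fix an invertible $V_0\in\Sigma$. As $V$ runs over the invertible members of $\Sigma$, the objects $VV_0^*\in\C_{AA}$ are invertible and pairwise nonisomorphic, and so are the objects $V_0^*V\in\C_{BB}$. Hence $\C_{AA}$ and $\C_{BB}$ each have at least $\gamma_1r$ invertible objects, where
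$$
\gamma_1=t\,(\alpha/2t)^{2^k}.
$$

The algebras $A$ and $B$ are connected. Indeed, let $X\in\C$ be the simple object underlying $V_0$. The action of $A$ is a unital algebra map $A\to X\otimes X^*$. It is injective because $A$ is a simple bimodule, and $X\otimes X^*$ is connected. The argument for $B$ is the same.

\emph{Step 2.} By \eqref{E:AB}, one of the two algebras has dimension at most $n$; call it $A$. Since $A$ is connected, the regular module $\sigma=A\in\C_{\one A}$ is simple, and $d(\sigma)^2=\FP A\leq n$.

As long as $\sigma^*\sigma$ has a noninvertible component, replace $(A,\sigma)$ by the pair $(R,\tau)$ of Lemma \ref{L:descent}. Each replacement at least halves $d(\sigma)^2$. It turns a lower bound $\gamma r$ for the number of invertible objects into the lower bound $\gamma^2r/t$. So the process stops after $l$ replacements, with $2^l\leq n$. At that point every component of $\sigma^*\sigma$ is invertible. Let $\Vect_\Gamma^\omega$ be the pointed part of $\C_{AA}$. Then (ii) holds, and
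\begin{equation}\label{E:Gamma}
|\Gamma|\geq t\,(\alpha/2t)^{2^{k+l}}r\geq t\,c(\alpha,n)\,r .
\end{equation}

\emph{Step 3.} The algebra $E=\sigma^*\sigma$ is connected and lies in $\Vect_\Gamma^\omega$. It is admissible by the first paragraph of the proof of Lemma \ref{L:sub}. Hence $E=\CC_\psi[K]$ for a subgroup $K\subseteq\Gamma$, and $|K|=d(\sigma)^2\leq n$.

With its right action of $E$, the object $\sigma$ has degree $d(\sigma)/\sqrt{d(E)}=1$ in $\C_{\one E}$. So it is invertible there, and conjugation by it is a tensor equivalence $\C\cong\C_{EE}$. Now $\C_{EE}$ is the category of $E$-bimodules in $\C_{AA}$. The bimodules lying in $\Vect_\Gamma^\omega$ form its fusion subcategory $\C(\Gamma,\omega,K,\psi)$. This subcategory has dimension $|\Gamma|$, and its simple objects have degree at most $n$. Its rank is therefore at least $|\Gamma|/n^2$. Since $t\geq n^2$, (i) follows from \eqref{E:Gamma}.
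\end{proof}

\begin{cor}\label{C:NR}
Let $H$ be a semisimple Hopf algebra with $r$ simple subcoalgebras, at least $\alpha r$ of which have dimension at most $n^2$. Then some group-theoretical Hopf subalgebra of $H$ contains at least $c(\alpha,n)\,r$ simple subcoalgebras. Moreover, one of the following holds:

(i) $H$ has a Hopf subalgebra with comodule category $\Rep K$, where $2\leq|K|\leq n$;

(ii) $|G(H)|\geq c(\alpha,n)\,r$.
\end{cor}

\begin{proof}
Apply Theorem \ref{T:Main} to $\mathcal{M}^H$. The category $\C(\Gamma,\omega,K,\psi)$ contains $\Rep K$, and it is pointed if $K$ is trivial.
\end{proof}

For $n=3$, condition (i) says that $H$ has a grouplike element of order $2$ or $3$, which is the conclusion of \cite{Bu}.

\begin{cor}\label{C:BF}
Let $s\geq1$. Consider the semisimple Hopf algebras $H$ which have no Hopf subalgebras besides $\CC$ and $H$, and are not group algebras of prime order. Up to isomorphism, only finitely many of them satisfy one of the following conditions:

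(i) the average dimension of the simple $H$-comodules is at most $s$;

(ii) the antipode satisfies $|\Tr(S)|\geq(\dim H)/s$.
\end{cor}

\begin{proof}
Let $d_1,\dots,d_r$ be the dimensions of the simple comodules. Assume (i). At least half of the $d_i$ are at most $2s$, so Corollary \ref{C:NR} applies with $\alpha=1/2$ and $n=2s$. In its first case $\dim H\leq2s$. In its second case $r$ is $s$-bounded, because the hypotheses on $H$ make $G(H)$ trivial. There are finitely many integral fusion categories of each rank \cite[Proposition 8.38]{ENO1}, so $\dim H$ is again $s$-bounded. Finally, there are finitely many semisimple Hopf algebras of each dimension \cite{St}.

Assume (ii). The Frobenius--Schur theorem \cite{LM} gives $\Tr(S)=\sum\nu_id_i$ with $\nu_i\in\{0,\pm1\}$. Hence
$$
\frac1r\Bigl(\sum d_i\Bigr)^2\leq\sum d_i^2=\dim H\leq s\,|\Tr(S)|\leq s\sum d_i ,
$$
and (i) holds.
\end{proof}

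Let $G$ be a nonabelian finite simple group with an involution whose centralizer has order $s$, and let $H$ be the algebra of functions on $G$. Then $\Tr(S)$ counts the solutions of $x^2=1$, so it exceeds $|G|/s$. In this case Corollary \ref{C:BF} is the Brauer--Fowler theorem.

\section{The dense case}\label{S:Dense}

For $\C=\Rep G$, the ratio $r(\C)/\FP\C$ is the probability that two elements of $G$ commute. When this ratio is bounded below, Theorem \ref{T:Main} controls the whole category.

\begin{thm}\label{T:Dense}
Let $\C$ be a fusion category with $r(\C)\geq\varepsilon\FP\C$. Then:

(i) $\C$ has a group-theoretical fusion subcategory of $\varepsilon$-bounded index;

(ii) $\Z(\C)$ has a Tannakian subcategory $\E$ such that $\Z(\C)\red\E\cong\Pt\boxtimes\B$, where $\Pt$ is pointed and $\B$ belongs to a finite list of fusion categories depending only on $\varepsilon$;

(iii) $\C$ is weakly group-theoretical if and only if $\B$ is.
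\end{thm}

Part (ii) rests on an analogue of the normal core of a subgroup of bounded index. It is obtained from the following lemmas. The second half of the first proof is the classical Burnside--Brauer argument on the powers of a character.

\begin{lem}\label{L:field}
Let $\C$ be a spherical fusion category whose pointed part $\D$ has index at most $F$. Then $\FP\langle L_\D\rangle$ is $F$-bounded.
\end{lem}

\begin{proof}
Let $\Gamma$ be the group of invertible objects. The stabilizer of a simple $Y$ has order at most $d(Y)^2$, so the squares of the degrees in the orbit $Y\Gamma$ add up to at least $|\Gamma|$. Hence there are at most $F$ orbits.

Let $\mathbb{K}$ be the number field generated by the categorical dimensions of the objects of $\C$. Composing $\dim$ with the embeddings $\mathbb{K}\to\CC$ gives $[\mathbb{K}:\mathbb{Q}]$ distinct homomorphisms $\lambda$ from the Grothendieck ring to $\CC$. Being distinct, they are linearly independent. Since $\dim g=\pm1$ for $g\in\Gamma$, each of them satisfies $\lambda(Yg)=\lambda(Y)\dim g$. The linear functionals with this property form a space of dimension at most $F$. So $[\mathbb{K}:\mathbb{Q}]\leq F$.

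Put $L=L_\D$. Multiplication by $L$ on the Grothendieck ring of $\Z(\C)$ is given by a symmetric integer matrix of spectral radius $\FP L\leq F$. Its eigenvalues lie in $\mathbb{K}$ by Theorem \ref{T:etale}(2). Thus they are algebraic integers of degree at most $F$ with all conjugates in $[-F,F]$, and the number $e$ of distinct eigenvalues is $F$-bounded. Every power of $L$ is a linear combination of $1,L,\dots,L^{e-1}$. So every simple object of $\langle L\rangle$ is a component of one of these, and
$\FP\langle L\rangle\leq(1+F+\dots+F^{e-1})^2$.
\end{proof}

\begin{lem}\label{L:centralizer}
Let $\D\subseteq\C$ be a weakly group-theoretical fusion subcategory. Then the centralizer $\A$ of $\langle L_\D\rangle$ in $\Z(\C)$ is weakly group-theoretical, and its index is $\FP\langle L_\D\rangle$.
\end{lem}

\begin{proof}
The index is given by Theorem \ref{T:braided}(2). Put $L=L_\D$. For $Y\in\A$ the free module $Y\otimes L$ is local, so $Y\mapsto Y\otimes L$ is a braided tensor functor $\A\to\Z(\D)$. Its right adjoint sends the unit to the largest subobject $R$ of $L$ lying in $\A$. By \cite[Lemma 3.5]{DMNO}, $R$ is a connected \'etale algebra and the image of the functor is the category $\A_R$ of $R$-modules. Hence $\A_R$ is weakly group-theoretical.

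The algebra $R$ lies in $\A\cap\langle L\rangle=\A\cap\A'$, which is symmetric. By Deligne's theorem we may view $R$ as a commutative superalgebra. Its odd part generates a nilpotent ideal and so vanishes. Thus $R$ lies in the maximal Tannakian subcategory $\Rep G$ of $\A\cap\A'$, and $R=\Fun(G/G_1)$ for a subgroup $G_1$.

Extension of scalars along $R\subseteq\Fun(G)$ is a surjective tensor functor from $\A_R$ to the de-equivariantization $\A_{\Fun(G)}$. Since $\A$ is an equivariantization of the latter, Theorem \ref{T:braided}(1) completes the proof.
\end{proof}

\begin{lem}\label{L:core}
Suppose that $\Z(\C)$ has a weakly group-theoretical fusion subcategory $\A$ of index $q$. Then there is a Tannakian subcategory $\E$ with $\Z(\C)\red\E\cong\Pt\boxtimes\B$, where $\Pt$ is pointed, $\B$ is nondegenerate and $\FP\B\leq4q$. If $\C$ is integral, then so is $\B$, and $\FP\B$ divides $4q$. In all cases $\C$ is weakly group-theoretical if and only if $\B$ is.
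\end{lem}

\begin{proof}
Let $\E$ be a maximal Tannakian subcategory of $\A$. The category $\A\red\E$ is a fusion subcategory of $\Z(\C)\red\E$, of index
$$
\frac{\FP\E'}{\FP(\E'\cap\A)}=\frac{\FP(\E'\vee\A)}{\FP\A}\leq q .
$$
If $\C$ is integral, all these categories are integral, and this index divides $q$ by \cite[Proposition 8.15]{ENO1}.

Write $\A\red\E\cong\mathcal{I}\boxtimes\mathcal{Q}$ as in Theorem \ref{T:braided}(3). The maximal Tannakian subcategory of the symmetric center of $\mathcal{Q}$ is stable under braided autoequivalences, so it is trivial. Thus this center is $\Vect$ or $\mathrm{sVec}$. By \cite[Proposition 2.6]{ENO2}, $\mathcal{Q}$ is $\Pt$ or $\Pt\boxtimes\mathrm{sVec}$, with $\Pt$ pointed and nondegenerate.

The factors $\mathcal{I}\neq\Vect$ and $\mathrm{sVec}$ do not occur together. Otherwise, consider the product of the fermion in the adjoint subcategory of $\A\red\E$ with the fermion in its symmetric center. It generates a nontrivial Tannakian subcategory stable under all braided autoequivalences. The equivariantization of this subcategory is a Tannakian subcategory of $\A$ properly containing $\E$, a contradiction.

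Hence $\Pt$ has index $1$, $2$ or $4$ in $\A\red\E$. Take for $\B$ the centralizer of $\Pt$ in $\Z(\C)\red\E$. The decomposition and the statements about $\FP\B$ follow from Theorem \ref{T:braided}(2). By parts (1) and (2) of that theorem, if one of $\C$, $\Z(\C)$, $\Z(\C)\red\E$, $\B$ is weakly group-theoretical, then all are.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Dense}]
Let $n=\max(2,\sqrt{2/\varepsilon})$. At most $\varepsilon\FP\C/2\leq r(\C)/2$ simple objects have dimension greater than $n$. So Theorem \ref{T:Main} applies with $\alpha=1/2$. The subcategory it provides has dimension $|\Gamma|\geq c(1/2,n)\,r(\C)$. Its index is therefore at most $F=1/(\varepsilon\,c(1/2,n))$, which proves (i).

By Theorem \ref{T:Main}(ii), $\Z(\C)\cong\Z(\C_1)$ for a fusion category $\C_1$ whose pointed part has index at most $F$. Let $\C_2$ be the pivotalization of $\C_1$ \cite[Section 7.21]{EGNO}. It is a spherical $\mathbb{Z}_2$-equivariantization of $\C_1$ in which each simple object of $\C_1$ has two lifts. So its pointed part also has index at most $F$. By Lemmas \ref{L:field} and \ref{L:centralizer}, $\Z(\C_2)$ has a weakly group-theoretical subcategory $\A_2$ of $F$-bounded index $q$.

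By \cite[Proposition 2.10]{ENO2}, we have $\Z(\C_1)\cong\Z(\C_2)\red\E_2$ for a Tannakian subcategory $\E_2\cong\Rep\mathbb{Z}_2$. The category $(\A_2\cap\E_2')\vee\E_2$ has index at most $q$ in $\E_2'$. It is an image of $(\A_2\cap\E_2')\boxtimes\E_2$, so it is weakly group-theoretical. Its de-equivariantization is then a weakly group-theoretical subcategory of $\Z(\C)$ of index at most $q$.

Now apply Lemma \ref{L:core}. There are finitely many fusion rings of dimension at most $4q$, and each has finitely many categorifications by Ocneanu rigidity \cite{ENO1}. This proves (ii) and (iii).
\end{proof}

For Hopf algebras, Lemma \ref{L:field} has a sharper form that holds for every Hopf subalgebra. It corresponds to the fact that a subgroup of index $j$ contains a normal subgroup of index dividing $j!$. The proof follows Blichfeldt's argument for permutation characters.

\begin{cor}\label{C:index}
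Let $H_0$ be a Hopf subalgebra of index $j$ in a semisimple Hopf algebra $H$, and let $L\in\Z(\mathcal{M}^H)$ be the algebra attached to $\mathcal{M}^{H_0}$. Then $\FP\langle L\rangle$ divides $j!$. If $H_0$ is weakly group-theoretical and $j\leq9$, then $H$ is weakly group-theoretical.
\end{cor}

\begin{proof}
The category $\mathcal{M}^H$ is spherical with $\dim=\FP$. By Theorem \ref{T:etale}(2) the eigenvalues of $L$ are nonnegative rational numbers. They are algebraic integers of size at most $j$, so they lie in $\{0,1,\dots,j\}$. Hence the element
$$x=L(L-1)\cdots(L-j+1)$$
of the Grothendieck ring of $\langle L\rangle$ satisfies $Lx=jx$. By the Frobenius--Perron theorem, $x=a\sum_Y\FP(Y)\,Y$, the sum being over the simple objects of $\langle L\rangle$. The coefficient of $\one$ shows that $a$ is an integer. Taking dimensions gives $j!=a\FP\langle L\rangle$.

Now let $H_0$ be weakly group-theoretical and $j\leq9$. Lemmas \ref{L:centralizer} and \ref{L:core} give an integral nondegenerate category $\B$ of dimension dividing $4\cdot9!=2^9\cdot3^4\cdot5\cdot7$. By \cite{Na1}, an integral nondegenerate braided fusion category is weakly group-theoretical if its dimension is the product of two prime powers and a square-free number. So $\B$, and hence $H$, is weakly group-theoretical.
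\end{proof}

The hypothesis of Theorem \ref{T:Dense} cannot be weakened to that of Theorem \ref{T:Main}. A Haagerup--Izumi category for $\mathbb{Z}_m$ exists for every odd $m\geq3$ \cite{Hu}, and half of its simple objects are invertible. The others have irrational dimension greater than $m$. So its largest group-theoretical subcategory is its pointed part, which has index greater than $m^2$.

\end{document}
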